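# A short proof of the reduction from Partition to outerplanar upward planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frati proved that a Partition instance with sum $n$ reduces in $O(n)$ time to testing the upward planarity of a biconnected outerplanar DAG. We give a short, self-contained proof. A simple lemma on subset sums yields a six-line algorithm that solves Partition in $O(n)$ time. The only geometry left is to show that one 12-vertex graph is not upward planar. We also give a second short proof, in which the reduction does not solve its input. Neither proof uses the theory of upward embeddings.

## 1. Introduction

*Partition* asks whether a multiset of positive integers can be split into two parts of equal sum. A drawing of a DAG is *upward planar* if every edge is a curve of strictly increasing height and edges meet only at common endpoints. The *upward plane embedding* of such a drawing records the clockwise order of the edges at each vertex, the outer face, and which angles are small, flat or large. Running times refer to the usual RAM with $O(\log n)$-bit words.

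**Theorem 1 (Frati [6]).** *Let $\mathcal S=\{a_1,\dots,a_k\}$ be an instance of Partition with sum $n$. In $O(n)$ time one can construct an $O(n)$-vertex biconnected outerplanar DAG $G$ that is upward planar if and only if $\mathcal S$ is a positive instance. Moreover, a partition of $\mathcal S$ into two parts of sum $n/2$ can be constructed in $O(n)$ time from an upward plane embedding of $G$.*

### Previous work

Frati's proof attaches 4-cycles to a long cycle. It relies on both directions of the characterization of upward plane embeddings by angle labels [3, 5]. One direction defines and verifies a labeling with four cases. The other modifies the embedding and then uses three lemmas to count the labels on two faces. We know of no other published proof.

Frati presented the theorem as a barrier to linear-time upward planarity testing, since the best bound for Partition was then $O(n\log^2 n)$, due to Koiliaris and Xu [7]. Le and Le [8] have since solved Subset Sum modulo $m$ in deterministic $O(m)$ time. Taking $m=n+1$ solves Partition in $O(n)$ time, and Theorem 1 can be deduced from this.

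That deduction moves the difficulty into their algorithm. It stores the reachable sums as ordered lists of runs, and rebuilds these lists by a change of coordinates and a radix sort. In its general form it also uses packed bitsets and a theorem from additive combinatorics [4].

### What is new

The main proof (Sections 2 and 3) rests on Lemma 2, which locates the new sums in each round of Bellman's dynamic program [2]. The idea of computing only the new sums appears in Axiotis et al. [1], and Le and Le [8] let each round's growth pay for the next round. Our contribution is to use complementation of subsets to find the new sums directly in the table. This needs no run lists, sorting, modular arithmetic or convolution. The resulting proof of Theorem 1 has no embeddings to analyze and no angles to count.

This reduction solves its input within the allowed time, so it does not show how a drawing can encode the choice of a partition. Section 4 therefore gives an alternative proof that does. It uses a trimmed version of Frati's graph and replaces his face analysis by a single signed sum.

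Both proofs use Frati's 4-cycle gadget, and we prove the one property of it that we need. Neither proof depends on any result cited above.

## 2. Partition in linear time

Let $\sigma_i=a_1+\dots+a_i$, and let $R_i$ be the set of subset sums of $a_1,\dots,a_i$. Thus $\sigma_0=0$, $R_0=\{0\}$, and $R_i=R_{i-1}\cup(R_{i-1}+a_i)$. Complementing a subset shows that

$$x\in R_i\iff \sigma_i-x\in R_i .$$

Let $N_i=R_i\setminus R_{i-1}$ be the set of new sums. The sets $N_1,\dots,N_k$ are disjoint subsets of $\{1,\dots,n\}$, and

$$z\in N_{i+1}\iff z\notin R_i\ \text{ and }\ z-a_{i+1}\in R_i. \tag{1}$$

**Lemma 2.** *Let $1\le i<k$ and $z\in N_{i+1}$. If neither $z-a_{i+1}$ nor $\sigma_{i-1}-z$ belongs to $N_i$, then $z+a_i\in N_{i+1}$.*

*Proof.* We have $z-a_{i+1}\in R_i\setminus N_i=R_{i-1}$. Adding $a_i$ and $a_{i+1}$ gives $z+a_i\in R_{i+1}$.

Suppose that $z+a_i\in R_i$. Complementing gives $\sigma_{i-1}-z\in R_i\setminus N_i=R_{i-1}$. Complementing again, now in $R_{i-1}$, gives $z\in R_{i-1}$. This contradicts (1). ∎

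So we can find $N_{i+1}$ by walking down in steps of $a_i$ from $2|N_i|$ starting points.

**Proposition 3.** *Partition can be decided, and a solution found if there is one, in deterministic $O(n)$ time.*

*Proof.* Take an array $T[-n..n]$ filled with $\infty$ and empty lists $L_1,\dots,L_k$. Run the following algorithm.

```
T[0] := 0;  T[a_1] := 1;  append a_1 to L_1
for i := 1 to k-1:
    for each x in L_i and each start in {x + a_{i+1}, σ_{i-1} - x}:
        z := start
        while T[z] = ∞ and T[z - a_{i+1}] ≤ i:
            T[z] := i+1;  append z to L_{i+1};  z := z - a_i
```

Every $z$ tested in round $i$ lies in $[-a_i,n]$, so all array indices are in range.

We claim that each $L_j$ ends up listing $N_j$, so that $T$ takes the value $j$ exactly on $N_j$. This holds for $j=1$. Assume it for all $j\le i$, and consider round $i$. By (1), the while test succeeds exactly when $z$ belongs to $N_{i+1}$ and is not yet listed.

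Suppose the round misses an element of $N_{i+1}$, and let $z$ be the largest one missed. By Lemma 2, either $z$ is a starting point or $z+a_i\in N_{i+1}$. In the latter case $z+a_i$ was listed, and $z$ was tested next. In both cases $z$ was tested and hence listed. This contradiction proves the claim.

Round $i$ makes at most $2|N_i|$ failed tests and $|N_{i+1}|$ successful ones. So there are at most $3n$ tests in all. Since $k\le n$, the running time is $O(n)$.

The instance is positive if and only if $n$ is even and $T[n/2]<\infty$. To find a solution, start with $z=n/2$. While $z>0$, select the index $i=T[z]$ and replace $z$ by $z-a_i\in R_{i-1}$. The selected indices strictly decrease, and the corresponding elements sum to $n/2$. ∎

## 3. Proof of Theorem 1

We use one basic fact about drawings. If two upward curves both span an interval of heights and do not meet there, then one lies to the left of the other throughout that interval.

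A cycle is *alternating* if each of its vertices is a source or a sink of the cycle. An *ear* on an edge $s\to t$ consists of two new vertices $v,w$ and the edges

$$v\to s,\qquad t\to w,\qquad v\to w .$$

Adding ears to distinct edges of an alternating cycle gives a polygon with noncrossing chords, that is, a biconnected outerplanar graph. The result is acyclic: order the vertices $v$ first, then the sources of the cycle, then its sinks, and then the vertices $w$.

**Lemma 4.** *Let the edge $s\to t$ of an alternating cycle $C$ have an ear. In every upward planar drawing, the two edges of $C$ adjacent to $s\to t$ lie on the same side of it, both left or both right.*

*Proof.* The upward path $P=(v,s,t,w)$ and the edge $v\to w$ enclose a region. Near both $s$ and $t$, this region occupies the same side of $P$, namely the side on which $v\to w$ lies. The rest of $C$ is a path from $s$ to $t$ whose interior avoids the boundary of the region. It therefore runs entirely inside or entirely outside the region. Hence it leaves $s$ and reaches $t$ on the same side of $P$. ∎

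Let $H$ be the alternating 4-cycle with an ear on every edge. It has 12 vertices.

**Lemma 5.** *$H$ is not upward planar.*

*Proof.* Suppose it has an upward planar drawing. Name the sources $s,s'$ and the sinks $t,t'$ of the 4-cycle so that their heights satisfy $y(s')\le y(s)<y(t)\le y(t')$. The edges $s\to t'$ and $s'\to t$ both span $[y(s),y(t)]$. By Lemma 4 they lie on the same side of $s\to t$, say the right. Then $s\to t'$ is left of $s'\to t$ at height $y(s)$ and right of it at height $y(t)$. So these two edges cross. ∎

**Proof of Theorem 1.** Run the algorithm of Proposition 3. If $\mathcal S$ is a negative instance, output $G=H$.

Otherwise we obtain a solution $(\mathcal S_1,\mathcal S_2)$. Any fixed upward planar biconnected outerplanar DAG would now give the equivalence. We choose $G$ so that the solution can also be recovered from $G$ alone.

List $\mathcal S_1$ and then $\mathcal S_2$, and let $0=p_0<\dots<p_k=n$ be the partial sums of this list. Let $G$ consist of the path $0\to1\to\dots\to2n$, the edge $0\to2n$, and the chords $2p_{j-1}\to2p_j$ for $1\le j\le k$.

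Draw the path on a vertical line and the other edges as semicircles to its right. This drawing is upward and outerplanar. The underlying graph is Hamiltonian, hence biconnected. The vertex numbering is the unique topological order of $G$. Halving the lengths of the chords below vertex $n$ gives $\mathcal S_1$, and the chords above it give $\mathcal S_2$. Both the construction and this recovery take $O(n)$ time. ∎

**Remark.** Frati notes that his theorem remains true when a specified outer edge $e$ of $G$ must lie on the outer face of the upward drawing. Our proof gives this too: let $e$ be $0\to2n$ in the positive case, and any outer edge of $H$ in the negative case.

## 4. An alternative proof that does not solve the instance

The proof of Theorem 1 is complete. This section gives a second proof, which uses ears and Lemma 4 but nothing from Section 2.

Let $C=(u_1,\dots,u_m)$ be an alternating cycle whose sources have odd indices. Traverse an upward planar drawing of $C$ in this order. At each vertex $u_j$ we make a U-turn. Put $\tau_j=+1$ if it is a left turn and $\tau_j=-1$ if it is a right turn. Precisely, $\tau_j=+1$ means that the next edge is right of the previous edge if $u_j$ is a source, and left of it if $u_j$ is a sink. Directly from this definition,

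$$\tau_j=\tau_{j+1}\iff\text{the two edges of $C$ adjacent to $u_ju_{j+1}$ lie on the same side of it.}\tag{2}$$

The next lemma is classical, being a special case of [3]. We include a proof.

**Lemma 6.** *Let $m\ge4$ be even. A sequence $\tau\in\{\pm1\}^m$ arises from an upward planar drawing of $C$ if and only if $\sum_j\tau_j=\pm2$.*

*Proof.* Given a drawing, replace each edge by the polyline through its points at the heights of the vertices. This preserves all left-to-right orders, so it gives a simple polygon with the same turns. Consider consecutive segments whose lines have inclinations $\theta,\theta'\in(0,\pi)$. The signed exterior angle between them is $\theta'-\theta$ at a bend and $\theta'-\theta+\pi\tau_j$ at $u_j$. The exterior angles of a simple polygon sum to $\pm2\pi$, and the inclinations cancel. Hence $\sum_j\tau_j=\pm2$.

For the converse, we build a polygonal drawing by induction. Start at $m=2$ with two parallel edges, whose two turns are equal and can have either sign. If $m\ge4$, both signs occur, so $\tau_j=-\tau_{j+1}$ for some $j<m$. Delete $u_j$ and $u_{j+1}$, join their other neighbors, and draw the shorter cycle by induction. Inside a small disc meeting only the new edge, reroute that edge through an N-shaped zigzag or its mirror image. The two corners have opposite turns, and one of the two choices gives $(\tau_j,\tau_{j+1})$. ∎

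**Lemma 7.** *An upward planar drawing of $C$ extends to ears on a given set of edges if and only if each of these edges has equal turns at its two ends.*

*Proof.* Necessity follows from Lemma 4 and (2).

For sufficiency, fix a small $\varepsilon>0$ and let $s\to t$ be one of the given edges. By (2), its two neighboring edges lie on one side, say the left; the other case is the mirror image. Put $v=s+(\varepsilon,-\varepsilon)$ and $w=t+(\varepsilon,\varepsilon)$, and draw $v\to s$ and $t\to w$ straight. Draw $v\to w$ as the edge $s\to t$ shifted right by $\varepsilon$, extended vertically down to $v$ and up to $w$.

Each ear stays within $2\varepsilon$ of its edge. For small $\varepsilon$, a crossing could therefore occur only near a vertex of $C$, among the two edges meeting there and their ears. But there the ear of the left edge is displaced to the left, and the ear of the right edge is displaced to the right. So there is no crossing. ∎

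**Second proof of Theorem 1.** Take an alternating cycle with $m=6n+2$ vertices. Split its first $6n$ vertices into consecutive blocks $B_1,\dots,B_k$ with $|B_i|=6a_i$. Put an ear on every edge whose two ends lie in the same block. The resulting biconnected outerplanar DAG $G$ has at most $18n$ vertices and is built in $O(n)$ time.

By Lemma 7, a drawing of the cycle extends to $G$ exactly when the turn has a constant value $\delta_i$ on each block $B_i$. By Lemma 6, $G$ is therefore upward planar if and only if there are signs $\delta_1,\dots,\delta_k,\tau_{m-1},\tau_m$ with

$$6\sum_{i=1}^k\delta_ia_i+\tau_{m-1}+\tau_m=\pm2 .$$

This equation implies $6\,\bigl|\sum_i\delta_ia_i\bigr|\le4$, so $\sum_i\delta_ia_i=0$. Conversely, if $\sum_i\delta_ia_i=0$, then the equation holds with $\tau_{m-1}=\tau_m=1$. Thus $G$ is upward planar exactly when $\mathcal S$ is a positive instance, and the signs $\delta_i$ of any drawing give a solution.

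It remains to read $\delta_i$ from an embedding. The first vertex of $B_i$ is a source of the cycle, and its single ear edge enters from below. Hence $\delta_i=+1$ exactly when the ear edge, the previous cycle edge and the next cycle edge occur in this clockwise order. This takes constant time per block. ∎
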